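\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Minimizing and stable isoparametric cones in the Alt-Caffarelli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-phase cones associated with isoparametric foliations of the sphere. When the two multiplicities are equal, we list all the minimizing cones and show that the others are unstable. In particular, Cartan's cubic gives a minimizing cone already in dimension $14$. For arbitrary multiplicities, all the cones are minimizing above a universal dimension. Stability does not imply minimality in general: one of the cones in $\R^{90}$ is strictly stable and not minimizing. The proofs of minimality rest on a calibration and need no computer.
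\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For an open set $D\subset\R^d$, the Alt-Caffarelli functional \cite{AC} is
\[
J(u,D):=\int_D|\nabla u|^2\,dx+|\{u>0\}\cap D|.
\]
Its non-negative critical points solve the one-phase problem
\[
\Delta u=0\quad\text{in }\{u>0\},\qquad|\nabla u|=1\quad\text{on }\partial\{u>0\}.
\]
By the monotonicity formula of Weiss \cite{W}, the singularities of the free boundary are modeled on $1$-homogeneous solutions. Here a \emph{c one} is a non-flat $1$-homogeneous solution $U$ whose positivity set $\Omega:=\{U>0\}$ is a smooth domain away from the origin. It is \emph{minimizing} if it minimizes $J$ in every ball, for its own boundary values. It is \emph{stable} if
\begin{equation}\label{stab}
\int_\Omega|\nabla\xi|^2\,dx\ge\int_{\partial\Omega}\mathsf H\,\xi^2\,d\HH^{d-1}\qquad\text{for all }\xi\in C^1_c(\R^d\setminus\{0\}),
\end{equation}
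where $\mathsf H\ge0$ is the mean curvature of $\partial\Omega$. It is \emph{strictly stable} if the right-hand side can be multiplied by a constant larger than $1$. Minimizing cones are stable \cite{CJK}.

There are no stable cones for $d\le6$; see \cite{CJK,JS} and the recent preprint \cite{OA}. De Silva and Jerison \cite{DJ} proved that the axially symmetric cone in $\R^7$ is minimizing. Firester, Tsiamis and Wang \cite{FTW1,FTW2} considered the Lawson-type cones $U_{d,k}$, which are invariant under $O(k)\times O(d-k)$. They proved that these are strictly stable and minimizing from below for $d\ge7$. They also verified minimality for $7\le d\le100$, except for twenty pairs $(d,k)$ with $d\le19$. Carducci and Velichkov \cite{CV} studied four cones built from Cartan's cubic polynomials, and showed that they are unstable for $d=5,8,14$ and minimizing for $d=26$. In all these works, minimality is obtained from barriers whose properties are checked by computer.

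\subsection{Main results}
These examples belong to a single family. An isoparametric foliation of $\mathbb S^{d-1}$ has $g\in\{1,2,3,4,6\}$ distinct principal curvatures, with multiplicities $m_1,m_2\ge1$ such that $g(m_1+m_2)=2(d-2)$. It has two focal submanifolds, of codimensions $m_1+1$ and $m_2+1$. If $g\in\{1,3,6\}$, then $m_1=m_2$. When $m_1=m_2=m$, one has $m\in\{1,2,4,8\}$ for $g=3$, and $m\in\{1,2\}$ for $g=4,6$; see \cite{Mu,Ab} and \cite[Section 2]{FTZ}.

Firester, Tsiamis and Zhao \cite[Theorem 1.1]{FTZ} proved that, for $g\ge2$, exactly three cones are constant along the leaves.
\begin{itemize}
\item Two are of \emph{type I}: they are positive in a tube around one focal submanifold. We label the multiplicities so that this submanifold has codimension $m_1+1$.
\item One is of \emph{type II}: it is positive between two leaves.
\end{itemize}
For $g=1$ the only cone is the axially symmetric one, which is of type II. We call all of these \emph{isoparametric cones}. The Lawson-type cones with $k\ge2$ are those of type I with $g=2$, and the cones of \cite{CV} are those of type II with $g=3$. A study of stability and minimality, including instability in low dimensions, is announced in \cite{FTZ}.

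Our first result settles the case of equal multiplicities, and so all foliations with $g=1,3,6$.

\begin{theorem}\label{thm1}
Let $U$ be an isoparametric cone with $m_1=m_2=m$. Then $U$ is minimizing if and only if it is stable, and this happens exactly in the following cases:
\begin{itemize}
\item[(i)] $U$ is of type I and $m\ge3$. That is, $g=2$ and $d\ge8$, or $g=3$ and $d\in\{14,26\}$.
\item[(ii)] $U$ is of type II, and $m\ge6$ or $(g,m)=(1,5)$. That is, $g=1$ and $d\ge7$, or $g=2$ and $d\ge14$, or $g=3$ and $d=26$.
\end{itemize}
\end{theorem}

The theorem contains the main results of \cite{DJ} and \cite{CV}. The new minimizers include the Cartan cones of type I in $\R^{14}$ and $\R^{26}$, and the cones of type II with $g=2$ and $m\geq6$, which were constructed by Hong \cite{H}. They also include $U_{8,4}$, one of the twenty cases left open in \cite{FTW1}.

For arbitrary multiplicities, only finitely many triples $(g,m_1,m_2)$ produce a non-minimizing cone.

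\begin{theorem}\label{thm2}
There is a universal constant $d_0$ such that every isoparametric cone in dimension $d\ge d_0$ is minimizing. The Lawson-type cones are minimizing for all $d\ge101$.
\end{theorem}

Together with \cite{FTW1}, this shows that every $U_{d,k}$ with $d\ge20$ is minimizing. The theorem also applies to the non-homogeneous foliations of \cite{FKM}.

It is natural to ask whether stability and minimality are equivalent for all isoparametric cones. They are not.

\begin{theorem}\label{thm3}
The cone of type I with $(g,m_1,m_2)=(4,43,1)$ in $\R^{90}$ is strictly stable and is not minimizing.
\end{theorem}

To our knowledge, this is the first one-phase cone with an isolated singularity that is proved to be stable and not minimizing. It is the counterpart of the minimal cone over $\mathbb S^1\times\mathbb S^5$ studied by Sim\~oes \cite{S}. Numerical evidence that some Lawson-type cones are not strictly minimizing is reported in \cite{FTW1}.

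We do not obtain the full list of minimizers with $m_1\ne m_2$ and $d<d_0$. The value of $d_0$ given by our proof is computable, but very large.

\subsection{Strategy of the proof}
The difficult step in \cite{DJ,FTW1,CV} is the construction of a supersolution. We replace it by the following observation. Suppose that $\Omega$ is outward minimizing for the perimeter weighted by a positive superharmonic function. Then $U$ is minimizing from above. For an isoparametric cone and a homogeneous weight, this is a one-dimensional problem, similar to the one in Lawlor's criterion for minimal cones \cite{L}. We solve it with explicit subcalibrations, in the spirit of \cite{DP}. Minimality from below comes from the classical ground state form of Hardy's inequality. The resulting condition extends the one satisfied by the subsolution of \cite{DJ}.

In the cone of Theorem \ref{thm3}, the zero set is a thin tube around a cone of codimension two. We lower the energy by filling this tube near the origin.

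\subsection{Structure of the paper}
Section \ref{s2} describes the cones, and Section \ref{s3} treats the unstable ones. Section \ref{s4} contains the criterion for minimality. It is applied to equal multiplicities in Section \ref{s5} and to high dimensions in Section \ref{s6}. Section \ref{s7} deals with the example in $\R^{90}$.

\section{The isoparametric cones}\label{s2}
In this section we fix coordinates and estimate the profiles of the cones.

\subsection{Coordinates adapted to the foliation}
Let $\rho:=|x|$, and let $\theta\in[0,\pi/g]$ be the distance of $x/|x|$ from the first focal submanifold. The volume of a leaf is proportional to $\sin^{m_1}(g\theta/2)\cos^{m_2}(g\theta/2)$. For cones of type II with $m_1=m_2$ we use the \emph{symmetric coordinates}
\[
\tau:=g\theta-\tfrac\pi2\in(-\tfrac\pi2,\tfrac\pi2),\qquad(\ell,m,\eps):=(0,m_1,1/g).
\]
For all other cones we use
\[
\tau:=g\theta/2\in(0,\tfrac\pi2),\qquad(\ell,m,\eps):=(m_1,m_2,2/g).
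\]
In both cases we set $T:=\tan\tau$, $S:=T^2$, and
\begin{gather*}
w:=\sin^\ell\tau\cos^m\tau,\qquad k:=-\frac{w'}w=mT-\frac\ell T,\\
M:=\ell+m=\eps(d-2),\qquad\beta:=\frac M2+\eps,\qquad\lambda:=\eps(M+\eps)=\beta^2-\frac{M^2}4.
\end{gather*}
Let $\FF$ be the union of the closed cones over the focal submanifolds. It has codimension at least two, and hence zero capacity. Outside $\FF$, let $e_\rho$ and $e_\tau$ be the unit coordinate vector fields. Then
\begin{equation}\label{div}
\dv\Big(\rho^j\big(Y_1(\tau)e_\rho+Y_2(\tau)e_\tau\big)\Big)=\frac{\rho^{j-1}}\eps\Big(\big(M+(j+1)\eps\big)Y_1+Y_2'-kY_2\Big).
\end{equation}

\subsection{The profile}
An isoparametric cone has the form $U=\eps\rho f(\tau)$ for $\tau\in I:=(\tau_-,\tau_+)$, where
\[
f''-kf'+\lambda f=0\quad\text{and}\quad f>0\quad\text{in }I,\qquad f(\tau_+)=0,\quad f'(\tau_+)=-1.
\]
For type I we have $\tau_-=0$ and $f'(0)=0$. For type II we have $f(\tau_-)=0$ and $f'(\tau_-)=1$. In the symmetric coordinates $f$ is even, by uniqueness. Since $(wf')'<0$, the function $f$ is strictly monotone on each side of its maximum point.

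The mean curvature of the free boundary at $\tau=\tau_\pm$ is $H_\pm/(\eps\rho)$, where $H_\pm:=\pm k(\tau_\pm)$. We write $S_+:=\tan^2\tau_+$ and $\sigma:=-f'/f$. Then
\begin{equation}\label{sig}
\sigma'=\lambda+\sigma^2+k\sigma.
\end{equation}

\begin{lemma}\label{prof}
Suppose that $U$ is of type I, or that we are in the symmetric coordinates. Set
\[
a:=\frac\eps2,\qquad b:=\frac{m-1+\eps}2,\qquad c:=\frac{\ell+1}2,\qquad S_1:=\frac c{ab}=\frac{2(\ell+1)}{\eps(m-1+\eps)}.
\]
Then $f$ is a positive multiple of $\cos^\eps\tau\,\varphi(S)$, where $\varphi(0)=1$ and
\begin{equation}\label{euler}
-\varphi'(S)=\frac1{S_1}\int_0^1(1+St)^{b-1}\,d\mu(t).
\end{equation}
Here $\mu$ is a probability measure whose first two moments are $\frac{1-a}{c+1}$ and $\frac{(1-a)(2-a)}{(c+1)(c+2)}$. In particular, $\sigma\ge\eps T$ on $[0,\tau_+)$, and the following hold.
\begin{itemize}
\item[(i)] If $b\le1$, then $S_+\ge S_1$.
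\item[(ii)] If $b\ge1$, then $S_+\le S_1$ and $\sigma\ge T\big(\eps+\frac{2(1+S)}{S_1-S}\big)$ on $[0,\tau_+)$.
\item[(iii)] For $S\geq0$, the function $\varphi$ lies below its cubic Taylor polynomial at $0$ if $1\le b\le2$, and above it if $2\le b\le3$.
\end{itemize}
\end{lemma}
\begin{proof}
In the variable $\sin^2\tau$ the equation for $f$ is hypergeometric, so $f$ is a multiple of ${}_2F_1(-a,\frac M2+a;c;\sin^2\tau)$. By \eqref{pfaff}, $\varphi(S)={}_2F_1(-a,-b;c;-S)$. Thus
\[
-S_1\varphi'(S)={}_2F_1(1-a,1-b;c+1;-S).
\]
Formula \eqref{eulerint} now gives \eqref{euler}, with $d\mu$ proportional to $t^{-a}(1-t)^{c+a-1}dt$. For (i) and (ii), compare the integrand with $1$ and use $\sigma=T(\eps-2(1+S)\varphi'/\varphi)$. For (iii), note that $\varphi''''$ has the sign of $-(b-1)(b-2)(b-3)$.
\end{proof}

\section{Instability for small multiplicities}\label{s3}
This section is devoted to the following proposition. Its cases with $d\le6$, and those of type II with $g=3$, are already known \cite{CJK,JS,H,OA,CV}.

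\begin{proposition}\label{unst}
The cones with $m_1=m_2$ that are not listed in Theorem \ref{thm1} are unstable.
\end{proposition}

\subsection{A criterion for instability}
Let $\psi(\tau)$ be positive and smooth on $\overline\Omega\cap\mathbb S^{d-1}$. As in \cite{CJK} and \cite[Section 3]{CV}, test \eqref{stab} with $\rho^{-(d-2)/2}\psi$ times a logarithmic cutoff. This shows that $U$ is unstable if
\[
Q:=\int_Iw\Big(\psi'^2+\frac{M^2}4\psi^2\Big)\,d\tau-\big[kw\psi^2\big]_{\tau_-}^{\tau_+}<0.
\]
Set $p:=\psi'/\psi$ and $r:=p-k$. An integration by parts gives
\[
Q=\big[rw\psi^2\big]_{\tau_-}^{\tau_+}+\int_Iw\psi^2\Big(\frac{M^2}4-p'-pr\Big)\,d\tau.
\]

\subsection{The test functions}
\begin{proof}[Proof of Proposition \ref{unst}]
Let $U$ be of type I with $m\le2$, and take $\psi=\cos^{1-m}\tau$. Then $p=(m-1)T$, $r=m/T-T$ and $p'+pr=M^2/4-1$. Since $\psi$ is non-decreasing,
\[
\int_0^{\tau_+}w\psi^2\,d\tau=\int_0^{\tau_+}\psi\sin^m\tau\cos\tau\,d\tau\le\frac{Tw\psi^2}{m+1}\Big|_{\tau_+},
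\]
with strict inequality for $m=2$. Hence $Q\le mw\psi^2\big(\frac1T-\frac T{m+1}\big)\big|_{\tau_+}$. Lemma \ref{prof}(i) gives $S_+\ge S_1\ge m+1$, with strict inequality for $m=1$. Therefore $Q<0$.

Let $U$ be of type II, and take $\psi=1/w$. Then $r=0$ and
\[
Q=m\int_I\Big(\frac m4-1-S\Big)\frac{d\tau}w,
\]
which is negative for $m\le4$. It remains to treat $(g,m)=(2,5)$. By Lemma \ref{prof}(iii),
\[
\varphi\ge1-\tfrac98\big(S+\tfrac5{16}S^2+\tfrac7{384}S^3\big).
\]
The right-hand side is positive at $S=2/3$, so $S_+>2/3$. Since $(\frac14-S)\sqrt{1+S}\le\frac{\sqrt5}2(\frac14-S)$,
\[
Q=10\int_0^{\sqrt{S_+}}\big(\tfrac14-S\big)(1+S)^{3/2}\,dT\le5\sqrt{5S_+}\Big(\frac14-\frac{S_+}4-\frac{S_+^2}5\Big)<0.\qedhere
\]
\end{proof}

\section{A criterion for minimality}\label{s4}
We say that $U$ is \emph{minimizing from below} (\emph{from above}) if it is minimizing among the competitors with $0\le u\le U$ (with $u\ge U$). Competitors can be assumed non-negative, and
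\[
J(u)+J(U)=J(\min\{u,U\})+J(\max\{u,U\}).
\]
So the two properties together imply minimality. The main result of this section holds for every cone $U$ and every closed set $\FF\ni0$ of zero capacity.

\begin{proposition}\label{crit}
Call a vector field $Y$ a \emph{Hardy field} in an open set if it is locally bounded there and $\dv Y+|Y|^2\le0$ in the sense of distributions.
\begin{itemize}
\item[(i)] Let $Y$ be a Hardy field in $\Omega\setminus\FF$ with $|\nabla U-UY|\ge1$. Then $U$ is minimizing from below.
\item[(ii)] Let $Y$ be a Hardy field in $\R^d\setminus\FF$. Let $X$ be a locally Lipschitz vector field on $\R^d\setminus(\Omega\cup\FF)$ with
\[
|X|\le1,\qquad\dv X+X\cdot Y\le0,\qquad X=\nabla U\ \text{ on }\partial\Omega\setminus\FF.
\]
Then $U$ is minimizing from above.
\end{itemize}
\end{proposition}
\begin{proof}
Let $Y$ be a Hardy field in $O$, and let $v\in H^1_0(O)$. Then
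\begin{equation}\label{hardy}
\int_O|\nabla v|^2\ge\int_O|\nabla v-vY|^2.
\end{equation}
Indeed, for $v\in C_c^\infty(O)$ the difference is $\int(Y\cdot\nabla v^2-|Y|^2v^2)\ge0$. The general case follows from Fatou's lemma.

(i) Let $u=U-v$, where $0\le v\le U$ has compact support in $\R^d$. Then $v\in H_0^1(\Omega\setminus\FF)$, and $U$ is harmonic in $\Omega$. Hence
\[
J(u)-J(U)=\int|\nabla v|^2-|\Omega\cap\{u=0\}|.
\]
Almost everywhere on $\Omega\cap\{u=0\}$ we have $\nabla v-vY=\nabla U-UY$. So \eqref{hardy} gives $J(u)\ge J(U)$.

(ii) Let $u=U+v$, where $v\ge0$ has compact support. The inner normal of $\Omega$ is $\nabla U$, and thus
\begin{equation}\label{above}
J(U+v)-J(U)=\int|\nabla v|^2+|\{v>0\}\setminus\Omega|-2\int_{\partial\Omega}v\,d\HH^{d-1}.
\end{equation}
Truncating $v$ and multiplying it by cutoffs does not enlarge $\{v>0\}$. Since $\FF$ has zero capacity, we may therefore assume that $v$ vanishes near $\FF$. Almost everywhere outside $\Omega$ we have
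\[
|\nabla v-vY|^2+\mathbf 1_{\{v>0\}}\ge2X\cdot(\nabla v-vY).
\]
By the divergence theorem,
\[
\int_{\R^d\setminus\Omega}X\cdot(\nabla v-vY)=\int_{\partial\Omega}v\,d\HH^{d-1}-\int_{\R^d\setminus\Omega}v(\dv X+X\cdot Y)\ge\int_{\partial\Omega}v\,d\HH^{d-1}.
\]
Together with \eqref{hardy}, this shows that \eqref{above} is non-negative.
\end{proof}

\subsection{Reduction to one variable}
Let $p(\tau)$ be piecewise $C^1$, with only downward jumps, and let $\eta(\tau)\ge0$ be $C^1$. Set
\[
r:=p-k,\qquad N:=\beta+\eta,\qquad E:=pf-f'.
\]
We call the pair $(p,\eta)$ \emph{admissible} on an interval if, on that interval,
\begin{equation}\label{ric}
p'+pr+\eta^2\le M^2/4.
\end{equation}

\begin{lemma}\label{ode}
Let $U$ be an isoparametric cone.
\begin{itemize}
\item[(i)] If $(p,\eta)$ is admissible on $I$ and $G:=N^2f^2+E^2\ge1$ on $I$, then $U$ is minimizing from below.
\item[(ii)] Let $(p,\eta)$ be admissible on the whole range of $\tau$. Suppose that a locally Lipschitz function $\gamma:[\tau_+,\pi/2)\to[0,\pi/2]$ satisfies
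\begin{equation}\label{gam}
\gamma(\tau_+)=0,\qquad(\gamma'-N)\sin\gamma\le r\cos\gamma.
\end{equation}
For type II, suppose also that the same holds after reversing the orientation of $\tau$, which changes the signs of $p$ and $k$. Then $U$ is minimizing from above.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{div} and \eqref{ric}, both
\[
Y_\pm:=\frac1{\eps\rho}\Big(-\big(\tfrac M2\pm\eta\big)e_\rho+p\,e_\tau\Big)
\]
are Hardy fields. Since $\nabla U-UY_+=Nf\,e_\rho-E\,e_\tau$, we get (i). For $\tau\ge\tau_+$, let $X:=-\sin\gamma\,e_\rho-\cos\gamma\,e_\tau$. Then \eqref{div} gives
\[
\eps\rho\,(\dv X+X\cdot Y_-)=(\gamma'-N)\sin\gamma-r\cos\gamma\le0.
\]
The region $\tau\le\tau_-$ is treated in the same way, and (ii) follows.
\end{proof}

\subsection{Two sufficient conditions}
The equation for $f$ gives
\begin{equation}\label{E}
E'=(\lambda+p'+pr)f-rE.
\end{equation}

\begin{lemma}\label{below}
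Let $(p,\eta)$ be admissible on $[0,\tau_+)$, with $p$ continuous and $p,r,\sigma\ge0$. Then $G\ge1$ on this interval, provided that
\begin{equation}\label{b1}
\eta'+Np\le2\eta(p+\sigma)+\frac rN(p+\sigma)^2.
\end{equation}
In particular, it is enough that
\begin{equation}\label{b2}
\eta'+\beta p\le\eta(p+2\sigma).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{ric}, $\lambda+p'+pr\le\beta^2-\eta^2=N^2-2\eta N$. Using \eqref{E}, $f'=pf-E$ and $E=(p+\sigma)f\ge0$, we find
\[
\tfrac12G'\le N\eta'f^2+N^2pf^2-2\eta NfE-rE^2\le0.
\]
Since $G(\tau_+)=1$, the claim follows.
\end{proof}

\begin{lemma}\label{barrier}
Let $\eta$ be constant and $p$ be $C^1$. Suppose that $r\ge0$ on $[\tau_+,\tau_c]$, that $r(\tau_c)=0$, and that $R:=-r>0$ on $(\tau_c,\pi/2)$. Let $0\le\delta\le N\tan(\tau_c-\tau_+)$, and assume that
\begin{equation}\label{R}
R'-R^2\le\frac{N^2}4(1+\delta)^2+N\delta R\qquad\text{on }(\tau_c,\pi/2).
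\end{equation}
Then \eqref{gam} has a solution.
\end{lemma}
\begin{proof}
On $[\tau_+,\tau_c]$ take $\gamma:=\min\{N(\tau-\tau_+),\arctan\delta\}$. By the concavity of $\arctan$, we have $\tan\gamma(\tau_c)=\delta$. For $\tau>\tau_c$ take $\tan\gamma=\zeta:=\delta+2R/N$. Then \eqref{gam} becomes
\[
R'\le\frac{N^2}4(1+\zeta^2)\Big(1+\frac\delta\zeta\Big).
\]
Since $1+\zeta^2\ge2\zeta$, the right-hand side is at least
\[
\frac{N^2}4(1+\zeta^2+2\delta)=\frac{N^2}4(1+\delta)^2+N\delta R+R^2.\qedhere
\]
\end{proof}

\section{Minimality for equal multiplicities}\label{s5}
In this section we prove the following proposition, treating the two types in turn.

\begin{proposition}\label{eq}
The cones listed in Theorem \ref{thm1} are minimizing.
\end{proposition}

\subsection{Cones of type I}
Here $\ell=m\ge3$. We have $S_1=2+2/m$ for $g=2$, $S_1=45/11$ for $(g,m)=(3,4)$, and $S_1=81/23$ for $(g,m)=(3,8)$. We claim that
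\begin{equation}\label{56}
S_+\le5m/6.
\end{equation}
This follows from Lemma \ref{prof}(ii), except for $(g,m)=(2,3)$ and $(3,4)$. In these cases Lemma \ref{prof}(iii) gives, respectively,
\[
\varphi\le1-\tfrac38\big(S+\tfrac1{24}S^2-\tfrac1{384}S^3\big),\qquad\varphi\le1-\tfrac{11}{45}\big(S+\tfrac5{63}S^2-\tfrac1{600}S^3\big).
\]
These bounds are negative at $S=5/2$ and $S=10/3$, which proves the claim.

On both sides we use the pair $p=(m-1)T$, $\eta=1$. It satisfies \eqref{ric} with equality, and
\[
r=\frac mT-T,\qquad N=m+1+\eps.
\]

\subsubsection{Minimality from below}
Write $p+\sigma=Te$. Then \eqref{b1} reads
\[
(m-1)N^2\le2Ne+(m-S)e^2.
\]
By Lemma \ref{prof}(ii), $e\ge N-q$, where $q:=2-\frac{2(1+S)}{S_1-S}$. The right-hand side above is convex in $e$, so we may replace it by its tangent line at $e=N$, which is increasing. It is therefore enough to show that
\[
S+2\vartheta q\le3,\qquad\text{where}\quad\vartheta:=\frac{m+1-S}N.
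\]
By \eqref{56}, $\frac16\le\vartheta\le1$. There are three cases.
\begin{itemize}
\item If $S\le3$ and $S_1-S\le4$, then $2q\le3-S$, and we are done.
\item If $S>3$, then $q<-5$, because $S_1\le\frac{45}{11}$. Hence $S+2\vartheta q\le\frac{45}{11}-\frac53<3$.
\item If $S_1-S>4$, then $(g,m)=(3,4)$ and $S<\frac1{11}$. Here $\vartheta\le\frac{15}{17}$ and $q\le\frac{68}{45}$, so $S+2\vartheta q\le\frac1{11}+\frac83<3$.
\end{itemize}

\subsubsection{Minimality from above}
We apply Lemma \ref{barrier} with $\tan^2\tau_c=m$ and $\delta=1/5$. This is allowed, since \eqref{56} gives
\[
N\tan(\tau_c-\tau_+)\ge N\,\frac{\sqrt m\,(1-\sqrt{5/6})}{1+m\sqrt{5/6}}>\frac15.
\]
Indeed, the middle term exceeds $0.201$ for $m=3$ and $0.21$ for $m\ge4$. Condition \eqref{R} reads
\[
2m+2+(m-1)\frac RT\le\frac9{25}N^2+\frac N5R.
\]
For $m\ge5$ it holds because $R<T$ and $3m+1\le\frac9{25}(m+\frac53)^2$. For $m=3,4$ we have $N\ge5$ and $2m+3\le\frac9{25}N^2$. So it suffices to check that $R\big(\frac{m-1}T-1\big)\le1$. This quantity is positive only if $\sqrt m<T<m-1$, and then $R\le\frac53$ and $\frac{m-1}T-1\le\frac12$.

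\subsection{Cones of type II}
We use the symmetric coordinates, so $k=mT$. We take $p$ odd and $\eta$ even, and work on $\tau\ge0$. Set $L:=2/S_1=\eps(m-1+\eps)$. Then $S_1=2/m$ for $g=1$, $S_1=8/(2m-1)$ for $g=2$, and $S_1=9/11$ for $g=3$.

\subsubsection{Minimality from below}
Let $t:=S/S_1$, which lies in $[0,1]$ on $I$. For constants $\kappa,\eta_0\ge0$, take
\[
p=T\big(m+\kappa(1-t)\big),\qquad\eta=\eta_0(1-t).
\]
Then $r=\kappa T(1-t)\ge0$, and \eqref{ric} follows from
\begin{equation}\label{A}
m(1+S)+\kappa(1+S)(1-3t)+\kappa(m+\kappa)S(1-t)+\eta_0^2(1-t)^2\le\frac{m^2}4.
\end{equation}
We have $\eta'=-\eta_0LT(1+S)$, and $\sigma\ge T\big(\eps+\frac{L(1+S)}{1-t}\big)$ by Lemma \ref{prof}(ii). Hence \eqref{b2} follows from
\begin{equation}\label{B}
\beta\big(m+\kappa(1-t)\big)\le\eta_0\big(2\beta(1-t)+3L+6t\big).
\end{equation}
This inequality is affine in $t$, so it suffices to check it at $t=0$ and $t=1$.
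\begin{itemize}
\item For $(g,m)=(1,5)$, take $\kappa=0.3$ and $\eta_0=0.85$. The left-hand side of \eqref{A} is $6.0225+0.411t-0.2735t^2<6.25$. At the endpoints, \eqref{B} reads $18.55\le18.7$ and $17.5\le17.85$.
\item For $(g,m)=(2,6)$, take $\kappa=0.4$ and $\eta_0=1.5$. The left-hand side of \eqref{A} is at most $8.65+0.817t-0.484t^2<9$. At the endpoints, \eqref{B} reads $22.4\le22.875$ and $21\le21.375$.
\item In all other cases, take $\kappa=0$ and $\eta_0^2=m^2/4-m$. Then \eqref{A} holds because $S_1\le m/4-1$. Since $2\beta\ge6$, \eqref{B} reduces to $m\beta\le3\eta_0(L+2)$. For $m\ge8$ this follows from $\eta_0\ge m/3$ and $L+2\ge\beta$. For $m=6,7$ it follows from $\eta_0\ge2m/7$ and $6(L+2)\ge7\beta$.
\end{itemize}

\subsubsection{Minimality from above}
Let $P:=1+(m-4)\sin^2\tau$ and $K:=P\cos\tau$. Take $p=k+K'/K$, so that $r=K'/K$. A direct computation gives
\[
r'+r^2=\frac{K''}K=\frac{2m}P-9,\qquad k'+kr=3m-\frac{2m}P.
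\]
Adding these, we get $p'+pr=3m-9$. So \eqref{ric} holds with $\eta=|m/2-3|$, and $N=\max\{m-3,3\}+\eps$. The function $r$ changes sign on $(0,\pi/2)$ only at the point $\tau_c$ with $\tan^2\tau_c=\frac{2m-9}{m-3}$. In every case this number exceeds $S_1$. Moreover,
\[
R'-R^2=9-\frac{2m}P\le7-\frac6{m-3}.
\]
We now check \eqref{R}.
\begin{itemize}
\item For $m=5$ we have $N^2/4=4$, and for $m\ge8$ we have $N^2/4\ge64/9$. So \eqref{R} holds with $\delta=0$.
\item For $m=6,7$ we have $S_+\le8/11$, $\tau_c\ge\pi/4$ and $N\ge7/2$. Hence
\[
N\tan(\tau_c-\tau_+)\ge\frac72\cdot\frac{\sqrt{11}-\sqrt8}{\sqrt{11}+\sqrt8}>0.278=:\delta.
\]
Then $\frac{N^2}4(1+\delta)^2$ exceeds $5$ for $m=6$, and exceeds $8$ for $m=7$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{eq}]
In each case we have verified the hypotheses of Lemmas \ref{below} and \ref{barrier}. The result follows from Lemma \ref{ode}.
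\end{proof}

\section{Minimality in high dimension}\label{s6}
In this section we treat unequal multiplicities, for which $g\in\{2,4\}$.

\begin{proposition}\label{high}
Let $m_1\ne m_2$. If $M$ exceeds a universal constant, then $U$ is minimizing. If $g=2$ and $U$ is of type I, it is enough that $M\ge99$.
\end{proposition}

\subsection{A bound for the mean curvature}
The function $k$ is increasing, and $k'=M+mS+\ell/S=B(k)$, where
\begin{equation}\label{Bk}
B(k):=2M+\frac{k^2}2\Big(\frac1m+\frac1\ell\Big)+\frac k2\sqrt{k^2+4\ell m}\,\Big(\frac1m-\frac1\ell\Big)\le2M+|k|\sqrt M+k^2.
\end{equation}

\begin{lemma}\label{curv}
There is a universal constant $C_0$ such that $H_+\le C_0\sqrt M$. For type II, both $H_+$ and $H_-$ lie in $[0,C_0\sqrt M]$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $U$ be of type II. After reversing $\tau$, we may assume $m\le\ell$, so that $B(k)\ge B(-k)$ for $k\ge0$. We claim that $k\le0$ at the maximum point of $f$, and that $0\le H_-\le H_+$.

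To the right of the maximum point we have $\sigma'>0$. Indeed, at a first zero of $\sigma'$, equation \eqref{sig} would give $\sigma''=k'\sigma>0$. The left side is symmetric. So we can use $s:=|f'|/f\in[0,\infty)$ as a variable on each side. Let $k_+(s)$ be the value of $k$ on the right side, and $k_-(s)$ the value of $-k$ on the left side. With $D_\pm:=\lambda+s^2+sk_\pm>0$, we have
\[
\frac{dk_\pm}{ds}=\frac{B(\pm k_\pm)}{D_\pm},\qquad k_+(0)=-k_-(0),\qquad\frac{d\log f}{ds}=-\frac s{D_\pm}.
\]
On both sides $sf\to1$ as $s\to\infty$, and thus $\int_0^\infty(s/D_+-s/D_-)\,ds=0$. So $k_+-k_-$ either vanishes identically or takes both signs.

By ODE comparison, once $k_+\ge\max\{k_-,0\}$, this inequality persists for all larger $s$. This excludes $k_+(0)>0$. Hence $k_-\ge0$ everywhere. At some point $k_+\ge k_-$, and from there on the inequality persists. The claim follows.

\emph{Step 2.} For both types we now know that $\sigma\ge0$ on $I\cap\{k\ge0\}$. Regard $y:=\sigma/\sqrt M$ as a function of $x:=k/\sqrt M\in[0,H_+/\sqrt M)$. By \eqref{sig}, \eqref{Bk} and $\lambda\ge M/2$,
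\[
\frac{dy}{dx}\ge\frac{\frac12+y^2+xy}{2+x+x^2}.
\]
Suppose that $H_+>3\sqrt M$. Then $y(3)\ge3/28$. For $x\ge3$, the function $Z:=y/(1+x)$ satisfies
\[
\frac{dZ}{dx}\ge\frac{\frac12-2Z+(1+x)^2Z^2}{(1+x)(2+x+x^2)}\ge\frac{Z^2}{1+x},
\]
where we used $2Z\le\frac12+2Z^2$. Therefore $\log\frac{1+x}4\le1/Z(3)$ as long as $Z$ is finite. This bounds $H_+/\sqrt M$.
\end{proof}

\subsection{The calibration}
Let $p_0:=\max\{k,0\}$ for type I, and $p_0:=k$ for type II. For $p=p_0$ we have $r\ge0$ and $pr=0$. Let $I^*:=(0,\tau_++\pi/M)$ for type I, and $I^*:=(\tau_--\pi/M,\tau_++\pi/M)$ for type II.

\begin{lemma}\label{simple}
\begin{itemize}
\item[(i)] If $|p_0|\le\beta/8$ and $\lambda+p_0'\le\beta^2/4$ on $I$, then $U$ is minimizing from below.
\item[(ii)] If $I^*\subset(0,\pi/2)$ and $p_0'\le M^2/4$ on $I^*$, then $U$ is minimizing from above.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The pair $(p_0,0)$ is admissible on $I$. Let $[\tau_1,\tau_+]$ be the largest interval on which $\beta f\le1$ and $f'\le-1/4$. There $E>0$, and \eqref{E} gives
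\[
\big(E+\tfrac12\beta^2f^2\big)'\le(\lambda+p_0'-\beta^2/4)f\le0.
\]
Hence $E\ge1-\frac12\beta^2f^2$ on this interval. This implies $G\ge1$, and also $-f'=E-p_0f\ge3/8$. By maximality, $\beta f(\tau_1)=1$. For type II the same argument applies at $\tau_-$. On the rest of $I$ we have $\beta f\ge1$. We conclude by Lemma \ref{ode}(i).

(ii) Take $\eta=0$, $p=p_0$ on $I^*$, and $p=0$ elsewhere. The jumps of $p$ are downward, so the pair is admissible. The function $\gamma:=\min\{\beta(\tau-\tau_+),\pi/2\}$ reaches $\pi/2$ inside $I^*$, and hence satisfies \eqref{gam}. For type II the same choice works at $\tau_-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
By Lemma \ref{curv}, $|p_0|\le C_0\sqrt M$ on $I$. By \eqref{Bk}, the derivative of $\arctan(k/\sqrt M)$ is at most $3\sqrt M$. So this function changes by at most $3\pi/\sqrt M$ over a distance $\pi/M$. For large $M$ it follows that $I^*\subset(0,\pi/2)$, and that $|p_0|=O(\sqrt M)$ and $p_0'=O(M)$ on $I^*$. Both parts of Lemma \ref{simple} then apply.

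Now let $g=2$, let $U$ be of type I, and let $M\ge99$. We first show that
\begin{equation}\label{law}
S_+\le3(\ell+1)/m.
\end{equation}
For $m\ge2$ this follows from Lemma \ref{prof}(ii). For $m=1$, Jensen's inequality in \eqref{euler} gives $-\varphi'\ge\frac1{2(\ell+1)}\big(1+\frac S{\ell+1}\big)^{-1/2}$. Thus $\varphi\le2-\big(1+\frac S{\ell+1}\big)^{1/2}$, and \eqref{law} follows.

By \eqref{law}, $\cos^2\tau_+\ge m/(3M+1)$. Hence, on $I^*$,
\[
\cos\tau\ge\sqrt m\Big(\frac1{\sqrt{3M+1}}-\frac\pi M\Big)\ge\frac{5\sqrt m}{2M}.
\]
Where $k\ge0$ we have $\ell/S\le m$, and so $k'\le M+m/\cos^2\tau$. Therefore $p_0'\le M+\frac4{25}M^2\le M^2/4$ on $I^*$, and Lemma \ref{simple}(ii) applies.

On $I$, the same bound gives $p_0'\le4M+1$. So the pair $p=p_0$, $\eta=M/2-4.2$ is admissible on $I$. It remains to check \eqref{b2} at the points where $p>0$. If $m=1$, then $\sigma\ge T\ge p$. If $m\ge2$, then Lemma \ref{prof}(ii) and \eqref{law} give
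\[
\sigma\ge\frac{M+1}{\ell+1}\,T,\qquad p\le\frac{m(2\ell+3)}{3(\ell+1)}\,T,\qquad\text{so that}\qquad\frac\sigma p\ge\frac{6(M+1)}{(M+3/2)^2}\ge\frac{5.85}M.
\]
In both cases $\eta(1+2\sigma/p)\ge(M/2-4.2)(1+11.7/M)\ge M/2+1=\beta$. Lemmas \ref{below} and \ref{ode}(i) complete the proof.
\end{proof}

\section{A stable cone that is not minimizing}\label{s7}
In this section $U$ is of type I and $(\ell,m,\eps)=(43,1,\frac12)$, so that $M=44$ and $d=90$. The foliation is given by the orbits of $SO(2)\times SO(45)$ on $2\times45$ matrices.

\begin{proposition}\label{cex}
The cone $U$ is strictly stable, and there is a compactly supported $v\ge0$ with $J(U+v)<J(U)$.
\end{proposition}

\subsection{Strict stability}
Let $\phi:={}_2F_1(11,11;22;\sin^2\tau)>0$. It solves $\phi''-k\phi'=22^2\phi$, so $h:=\rho^{-44}\phi$ is harmonic in $\Omega$. Write $H:=H_+$, $w_+:=w(\tau_+)$, $\phi_+:=\phi(\tau_+)$, and
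\[
\Lambda:=\frac{\phi'(\tau_+)}{H\phi_+},\qquad z:=\frac M{2H},\qquad q:=\frac\beta H.
\]
In Lemma \ref{num} we check that
\begin{equation}\label{nums}
1.001<\Lambda<1.005,\qquad z^2<0.4,\qquad0.644<q<0.645,\qquad S_+>1000.
\end{equation}
The outer normal derivative of $h$ on $\partial\Omega$ is $\Lambda\mathsf Hh$. Integrating the inequality $|\nabla\xi|^2\ge\nabla h\cdot\nabla(\xi^2/h)$ over $\Omega$, we get
\[
\int_\Omega|\nabla\xi|^2\ge\Lambda\int_{\partial\Omega}\mathsf H\xi^2\,d\HH^{d-1}.
\]
So $U$ is strictly stable.

\subsection{Two estimates}
For $\tau\ge\tau_+$, define $y(\tau):=\frac H{w_+}\int_{\tau_+}^\tau w$.

\begin{lemma}\label{two}
We have $\int_0^{\tau_+}w\phi^2\le w_+\phi_+^2/H$. For $\tau\ge\tau_+$ we have $(w/w_+)^2\le1-2y$, and in particular $y\le1/2$.
\end{lemma}
\begin{proof}
The function $\chi:=(\log w\phi^2)'$ satisfies
\[
\chi'+\frac{\chi^2}2=\frac{M^2}2+\frac{k^2}2-k'=\frac{43\cdot41}{2S}-\frac S2+\text{const}.
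\]
The right-hand side is strictly decreasing. Moreover, $\chi(0^+)=+\infty$ and $\chi(\tau_+)=(2\Lambda-1)H>H$. If $\chi<H$ somewhere, there would be points $t_1<t_2$ with $\chi(t_1)=\chi(t_2)=H$ and $\chi'(t_1)\le0\le\chi'(t_2)$. This is impossible. So $\chi\ge H$ on $(0,\tau_+]$, which gives the first estimate.

For $\tau\ge\tau_+$ we have $w''/w=1806/S-130<0$. Hence $w'\le-Hw_+$, and $\frac d{dy}(w/w_+)^2=\frac{2w'}{Hw_+}\le-2$.
\end{proof}

\subsection{Construction of the competitor}
Let $t:=(H/\eps)\log\rho$, and denote derivatives in $t$ by a dot. Given functions $A(t)\ge0$ and $B(t)>0$, set
\[
v:=\frac\eps H\rho^{-44}V,\qquad V:=\begin{cases}A(t)\,\phi(\tau)/\phi_+&\text{for }\tau\le\tau_+,\\\big(A(t)-B(t)y(\tau)\big)_+&\text{for }\tau\ge\tau_+.\end{cases}
\]
The right-hand side of \eqref{above} is a positive multiple of
\[
\int_\R\bigg[\frac H{w_+}\int_0^{\pi/2}\Big(\dot V^2+z^2V^2+\frac{V_\tau^2}{H^2}+e^{2qt}\mathbf 1_{\{V>0,\,\tau>\tau_+\}}\Big)w\,d\tau-2Ae^{qt}\bigg]dt.
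\]
Here the mixed term $V\dot V$ has been removed, since its integral in $t$ vanishes. By the equation for $\phi$ and Lemma \ref{two}, this quantity is at most $\int_\R\mathcal E\,dt$, where
\begin{multline*}
\mathcal E:=\Lambda A^2+\dot A^2-2Ae^{qt}\\
+\int_0^{\min\{1/2,\,A/B\}}\Big((\dot A-\dot By)^2+z^2(A-By)^2+(1-2y)B^2+e^{2qt}\Big)dy.
\end{multline*}

\subsubsection{The region $t\le0$}
Take $A=\frac12(1-\frac45t)e^{4t/5}$ and $B=e^{2t}$. Then $A\ge B/2$, and
\begin{multline*}
\mathcal E=\Lambda A^2+\frac32\dot A^2-\frac{\dot A\dot B}4+\frac{\dot B^2}{24}+\frac{B^2}4\\
+z^2\Big(\frac{A^2}2-\frac{AB}4+\frac{B^2}{24}\Big)+\frac{e^{2qt}}2-2Ae^{qt}.
\end{multline*}
The integrals over $(-\infty,0)$ of $A^2$, $\dot A^2$, $AB$, $\dot A\dot B$, $B^2$, $\dot B^2$ are, in this order,
\[
\tfrac{25}{64},\quad\tfrac1{20},\quad\tfrac{45}{196},\quad\tfrac4{49},\quad\tfrac14,\quad1.
\]
The last two terms of $\mathcal E$ contribute $\frac1{4q}-\frac{1.6+q}{(0.8+q)^2}$. By \eqref{nums},
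\begin{multline*}
\int_{-\infty}^0\mathcal E\,dt\le1.005\cdot\frac{25}{64}+\frac3{40}-\frac1{49}+\frac1{24}+\frac1{16}\\
+0.4\Big(\frac{25}{128}-\frac{45}{784}+\frac1{96}\Big)+\frac1{2.576}-\frac{2.245}{1.445^2}<-0.076.
\end{multline*}

\subsubsection{The region $t\ge0$}
Take $B=e^{qt}$. For any $A$ with $0\le A\le1/2$, the terms linear in $A$ cancel, and
\begin{equation}\label{tail}
\mathcal E=(\Lambda-1)A^2+\dot A^2+\frac AB\Big(\dot A^2-qA\dot A+\frac{q^2+z^2}3A^2\Big).
\end{equation}
For $A=\frac12e^{-t/10}$, the bounds \eqref{nums} give
\[
\int_0^\infty\mathcal E\,dt\le\frac{0.005+0.01}{0.8}+\frac{0.01+0.0645+(0.645^2+0.4)/3}{8\cdot0.944}<0.065.
\]

\begin{proof}[Proof of Proposition \ref{cex}]
Strict stability was shown above. For $t\ge0$, replace $A$ by $(A-\alpha)_+/(1-2\alpha)$. By \eqref{tail}, the last bound still holds when $\alpha>0$ is small. The functions $A$ and $B$ are continuous at $t=0$, and $v$ now has compact support. Since $4/5>q$, the gradient of $v$ is bounded near the origin, so $v\in H^1(\R^d)$. Finally, $\int_\R\mathcal E\,dt<-0.01$, and hence $J(U+v)<J(U)$.
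\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}]
Minimizing cones are stable, so Theorem \ref{thm1} follows from Propositions \ref{unst} and \ref{eq}. Theorem \ref{thm2} follows from Theorem \ref{thm1} and Proposition \ref{high}, since $d=M+2$ for $g=2$ and $d=2M+2$ for $g=4$. Theorem \ref{thm3} is Proposition \ref{cex}.
\end{proof}

\appendix
\section{Hypergeometric functions}
We use three classical formulas \cite[15.3.4, 15.3.1, 15.3.10]{AS}. For $s<1$,
\begin{equation}\label{pfaff}
{}_2F_1(A,B;C;s)=(1-s)^{-A}\,{}_2F_1\Big(A,C-B;C;\frac s{s-1}\Big).
\end{equation}
For $s<1$ and $C>A>0$,
\begin{equation}\label{eulerint}
{}_2F_1(A,B;C;s)=\frac{\Gamma(C)}{\Gamma(A)\Gamma(C-A)}\int_0^1t^{A-1}(1-t)^{C-A-1}(1-st)^{-B}\,dt.
\end{equation}
For $0<u<1$, with $\Psi:=\Gamma'/\Gamma$ and $c_j:=\Psi(A+j)+\Psi(B+j)-2\Psi(j+1)$,
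\begin{equation}\label{log}
{}_2F_1(A,B;A+B;1-u)=\frac{\Gamma(A+B)}{\Gamma(A)\Gamma(B)}\sum_{j\ge0}\frac{(A)_j(B)_j}{j!^2}\,u^j\,(-\log u-c_j).
\end{equation}

\begin{lemma}\label{num}
The bounds \eqref{nums} hold.
\end{lemma}
\begin{proof}
Let $u:=\cos^2\tau$ range in the interval $[7.66\cdot10^{-4},\,7.67\cdot10^{-4}]$. Then $L:=-\log u$ decreases from $7.17433$ to $7.17302$, to five decimals. In both series below we have $0<L-c_j<7.2$. From $j=1$ on, each coefficient $(A)_j(B)_ju^j/j!^2$ is less than $0.03$ times the previous one in absolute value.

The function $f$ is a multiple of the series in \eqref{log} with $A=-\frac14$ and $B=\frac{89}4$. To five decimals, $\Psi(-\frac14)=2.91414$, $\Psi(\frac{89}4)=3.07970$ and $\Psi(1)=-0.57722$, and the first two terms are
\[
(L-7.14827)-\tfrac{89}{16}\,u\,(L-1.19322).
\]
This is larger than $5\cdot10^{-4}$ at the left end of the interval, and smaller than $-7\cdot10^{-4}$ at the right end. The remaining terms add up to less than $2\cdot10^{-4}$ in absolute value. By \eqref{euler}, $f$ has only one zero, so $\cos^2\tau_+$ lies in the interval. Since
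\[
H=\frac{1-44u}{\sqrt{u(1-u)}}\qquad\text{at }u=\cos^2\tau_+,
\]
we get $0.02863<1/H<0.02866$. The bounds on $z$, $q$ and $S_+$ follow.

The function $\phi$ is a multiple of $\Phi:=\sum_jt_j(L-c_j)$, where $t_j=\binom{10+j}j^2u^j$ and $c_j=2\sum_{i=j+1}^{j+10}1/i$. The first four coefficients are
\[
t_j=1,\ 121u,\ 66^2u^2,\ 286^2u^3,\qquad c_j=5.85794,\ 4.03975,\ 3.20642,\ 2.69360.
\]
Moreover, $-u\Phi_u=\sum_jt_j\big(1-j(L-c_j)\big)$. In both sums the terms with $j\ge4$ contribute less than $2\cdot10^{-5}$. Bounding each of the other terms over the interval, we obtain
\[
1.615<\Phi<1.618,\qquad0.7834<-u\Phi_u<0.7843,\qquad1.03408<\frac{1-u}{1-44u}<1.03414.
\]
Since $\Lambda=2\,\frac{1-u}{1-44u}\cdot\frac{-u\Phi_u}\Phi$ at $u=\cos^2\tau_+$, we conclude that $1.001<\Lambda<1.005$.
\end{proof}

\end{document}
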